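\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ou}{Ou}
\DeclareMathOperator{\area}{Area}

\title[Bisgaard's inequality for small Lagrangian cobordisms]{A short proof of Bisgaard's inequality for small Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisgaard proved that if the shadow of a Lagrangian cobordism $V$ is below its bubbling threshold, then the intersections among the ends of $V$ bound the dimension of $H_*(V,\partial_-V)$. We give a simpler proof in the same generality. It uses no Morse function and no Floer complex. A single Hamiltonian on the plane has one chord for each intersection point, and the intersection pairing of $V$ factors through these chords up to terms of positive area. The inequality follows by taking a determinant.
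\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much homology a Lagrangian cobordism can carry. Lagrangian cobordisms go back to Arnol'd \cite{Ar}, and Biran and Cornea \cite{BC1,BC2} related them to cone decompositions in the Fukaya category. Cornea and Shelukhin \cite{CS} measured their size by a planar area, the shadow. Bisgaard \cite{Bi} then found that a cobordism with small shadow has little homology relative to its negative boundary, with no exactness or monotonicity assumption. This inequality, a relative form of a theorem of Chekanov \cite{Ch}, is the source of the homological uniqueness results of \cite{Bi}. Our purpose is to prove it directly from the basic analysis of Floer's equation.

\subsubsection*{Setting and notation}
Let $(M^{2n},\omega)$ be closed or convex at infinity. Put $\tilde M=\R^2\times M$ and $\tilde\omega=dx\wedge dy\oplus\omega$, and let $\pi:\tilde M\to\R^2$ be the projection. Throughout,
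\[
V:(L'_1,\dots,L'_{m'})\rightsquigarrow(L_1,\dots,L_m)
\]
is a connected Lagrangian cobordism in $\tilde M$ between closed connected Lagrangians of $M$. We write $\partial_-V=\bigsqcup L_i$ and $\partial_+V=\bigsqcup L'_j$. Either may be empty.

\section{Main results}

Following \cite{Bi}, call $V$ \emph{small} if its shadow $\mathcal S(V)$ is less than its bubbling threshold $A(\tilde M,V)$. Both are recalled in Section \ref{secprelim}.

\begin{thm}[{Bisgaard \cite[Theorem 2]{Bi}}]\label{main}
Suppose that $V$ is small and that $L_i\pitchfork L_j$ and $L'_i\pitchfork L'_j$ whenever $i\ne j$. Let $\F$ be any field if $V$ is spin, and let $\F=\Z_2$ otherwise. Then
\[
\dim_\F H_*(V,\partial_-V;\F)\ \le\ N:=\sum_{i<j}\#(L_i\cap L_j)+\sum_{i<j}\#(L'_i\cap L'_j).
\]
\end{thm}

Here is the argument. Let $d$ be the left-hand side. We construct a function $H$ on the plane which has exactly $N$ chords on $V$ and whose oscillation is below the bubbling threshold. Take cycles $a_1,\dots,a_d$ relative to $\partial_-V$ and dual cycles $b_1,\dots,b_d$ relative to $\partial_+V$. View the points of $a_\mu\cap b_\nu$ as constant disks, and switch on $H$ along a longer and longer part of the disk. Disks of non-positive area cannot bubble, so in the limit they break into two halves at a chord. Counting the halves with weights $T^\lambda$ gives a $d\times N$ matrix $P$ and an $N\times d$ matrix $Q$ with
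\begin{equation}\label{PQ}
PQ=I_d+(\text{terms with positive powers of }T).
\end{equation}
Hence $\det(PQ)\ne0$, and $d\le N$.

\begin{rem}[Comparison with the original proof]
The proof in \cite{Bi} extends a small Morse function on $V$ to a Hamiltonian and builds its local Floer complex by a thick--thin argument. It identifies the homology of this complex with $H_*(V,\partial_+V)$ by a separate Piunikhin--Salamon--Schwarz argument. It then constructs truncated continuation maps to a second Hamiltonian, together with a truncated homotopy, and applies Chekanov's algebraic homotopy lemma. Compactness along the ends is taken from \cite{BC2}.

Here these steps are replaced by one count of boundary points and one elementary estimate, Lemma \ref{confine}. We use no result of \cite{Bi}, \cite{Ch} or \cite{BC1,BC2}. Besides Poincar\'e--Lefschetz duality, we quote only the general facts on transversality, compactness, gluing and orientations stated in Section \ref{secmoduli}, all of which the original proof needs as well.
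\end{rem}

\begin{rem}[Earlier work]
Stretching a family of perturbed disks is a method of Gromov \cite{Gr}, Hofer \cite{Ho} and Oh \cite{Oh1}. Half-disks with a constraint at one point come from \cite{PSS} and, for Lagrangians, from \cite{Al}. Truncating by action, while keeping all terms of non-positive area, is Chekanov's idea \cite{Ch}. The closest argument to ours is Kerman's \cite{Ke}. He counts low-energy left and right caps of periodic orbits in a closed manifold and obtains a map of a Morse complex which is chain homotopic to the identity. Tonnelier \cite{To} presents this approach for closed Lagrangians over $\Z_2$. Displacing a cobordism by a planar Hamiltonian at the cost of its shadow appears in \cite{CS,Bi}, and tilting the ends to select a relative homology group appears in \cite{BC1}. For other intersection bounds from small shadows, under weak exactness or monotonicity, see \cite{BCS}.

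What we add is Lemma \ref{confine} and the reduction to \eqref{PQ}. The lemma allows the Hamiltonian to be switched off completely, even along the ends. This is why ordinary relative cycles can replace local Floer homology.
\end{rem}

\subsection{Elementary Lagrangian cobordisms}
If $m=m'=1$, then $N=0$, and Theorem \ref{main} says that $L_1\hookrightarrow V$ is an isomorphism on $\F$-homology. In this case $H$ has no chords and our proof needs no gluing. The disks of area zero form a compact null-cobordism of $a\cap b$ for all relative cycles $a,b$ of complementary dimensions, so a perfect pairing vanishes.

\section{Preliminaries on Lagrangian cobordisms}\label{secprelim}

\begin{defi}[\cite{BC1}]
A \emph{Lagrangian cobordism} $V:(L'_j)_j\rightsquigarrow(L_i)_i$ is a Lagrangian submanifold of $\tilde M$ with the following property. For some $R_0>0$ the set $V_0=V\cap\{|x|\le R_0\}$ is compact, and on a neighborhood of $\{|x|\ge R_0\}$ the manifold $V$ consists of the \emph{ends} $\{y=i\}\times L_i$ on the left and $\{y=j\}\times L'_j$ on the right.
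\end{defi}

The groups $H_*(V,\partial_\pm V)$ are those of the compact cobordism $V_0$.

\subsection{Shadow and bubbling threshold}
The \emph{filling} of a closed subset of $\R^2$ is its union with the bounded components of its complement. The outline $\ou(V)$ is the filling of $\pi(V)$, and the shadow is $\mathcal S(V)=\area(\ou(V))$ \cite{CS}.

Consider $\tilde\omega$-compatible almost complex structures $\tilde J$ which split as $\mathfrak i\oplus J_M$ over the complement of a compact subset of $\R^2$. If $M$ is open, we impose the customary condition at infinity on which Gromov compactness rests: $\tilde J=\mathfrak i\oplus J_M$ also outside $\R^2\times M_0$, where $M_0$ is an open sublevel set of an exhausting function which is $J_M$-plurisubharmonic outside $M_0$. We take $M_0$ so large that $V\subset\R^2\times M_0$. If $M$ is closed, put $M_0=M$.

Let $A(\tilde M,V,\tilde J)\in(0,\infty]$ be the infimum of the areas of non-constant $\tilde J$-holomorphic spheres and non-constant $\tilde J$-holomorphic disks with boundary on $V$. The bubbling threshold is $A(\tilde M,V)=\sup_{\tilde J}A(\tilde M,V,\tilde J)$.

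\section{Proofs}

Assume the hypotheses of Theorem \ref{main}, and fix $\tilde J$ with
\[
\mathcal S(V)<\hbar:=A(\tilde M,V,\tilde J).
\]

\subsection{Shaping $V$}
A \emph{chord} of a function $H$ on $\tilde M$ is a trajectory $c:[0,1]\to\tilde M$ of $X_H$ with both endpoints on $V$. Here $\iota_{X_H}\tilde\omega=-dH$. The chord is \emph{non-degenerate} if $\phi^1_H(V)\pitchfork V$ at $c(1)$.

\begin{lemma}\label{ham}
There are coordinates $(p,q)$ on $\R^2$, equal to $(x,y)$ outside a compact set, a number $\kappa<\hbar$, and a smooth function $h:\R\to(0,\kappa)$ such that:
\begin{enumerate}[a)]
\item $h'>0$ everywhere, and $h',h''\to0$ at $\pm\infty$;
\item the Hamiltonian $H=h(p)$ on $\tilde M$ has exactly $N$ chords, all non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\pi(V)$ consists of the compact connected set $K=\pi(V_0)$ and $m+m'$ horizontal rays. The filling $\hat K$ of $K$ lies in $\ou(V)$. Every point outside $\hat K$ is joined to infinity by a path at positive distance from $K$. So the fillings of the closed $\eta$-neighborhoods of $K$ decrease to $\hat K$ as $\eta\to0$, and have area less than $\hbar$ for small $\eta$. Inside such an $\eta$-neighborhood choose a smooth, compact, connected neighborhood of $K$ whose boundary crosses each ray once, transversally. Its filling is a closed disk $D$ with $\area(D)<\hbar$.

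Fix an integer $k>\max(m,m')$. Within a large square, the rays cut the complement of $D$ into disks (or leave an annulus, if there are no rays). Horizontal rays at the same heights cut the complement of $[-1,1]\times[0,k]$ in the same pattern. Give $\partial D$ four corners and match the two pictures piece by piece. This gives coordinates $(p,q)$, equal to $(x,y)$ outside the square, in which $D=[-1,1]\times[0,k]$ and the part of $V$ over $\R^2\setminus D$ is
\[
\bigsqcup_i\{p<-1,\ q=i\}\times L_i\ \sqcup\ \bigsqcup_j\{p>1,\ q=j\}\times L'_j .
\]

These coordinates need not preserve area. Write $dx\wedge dy=\sigma\,dp\wedge dq$ with $\sigma>0$. For $H=h(p)$ we have $X_H=(h'/\sigma)\,\partial_q$. So the time-one map fixes $p$ and the $M$-coordinate, and takes height $q_0$ to the height $q_1$ determined by
\begin{equation}\label{chord}
h'(p)=\int_{q_0}^{q_1}\sigma(p,q)\,dq .
\end{equation}
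For integers $0\le i<j\le k$ put $g_{ij}(p)=\int_i^j\sigma(p,q)\,dq$. These functions are positive, and constant for large $|p|$. Hence $g_{ij}>\epsilon$ and $|g'_{ij}|<1/\epsilon$ for some $\epsilon>0$. For small $\delta>0$ choose $h'$ satisfying a) and the following conditions:
\begin{itemize}
\item $h'>g_{0k}$ for $|p|\le1+\delta$;
\item $h'$ decreases in $|p|$, with $|h''|>1/\epsilon$, for $1+\delta\le|p|\le1+2\delta$;
\item $h'<\epsilon$ for $|p|\ge1+2\delta$.
\end{itemize}
We can make $\kappa:=\int_\R h'$ as close as we like to $\int_{-1}^1g_{0k}=\area(D)$, so we arrange $\kappa<\hbar$. Put $h(p)=\int_{-\infty}^ph'$.

By \eqref{chord} there is no chord with $|p|\le1$. A chord with $p<-1$ consists of a pair $i<j$, a point of $L_i\cap L_j$, and a root $p<-1$ of $h'-g_{ij}$. There is exactly one such root, and it is simple. Together with $L_i\pitchfork L_j$, this makes the chord non-degenerate. The case $p>1$ is the same.
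\end{proof}

Fix $R>\max(R_0,k)$ so large that the square $B=(-R,R)^2$ contains $D$ and the projections of all chords, that $(p,q)=(x,y)$ and $\tilde J=\mathfrak i\oplus J_M$ outside $B$, and that
\begin{equation}\label{tail}
h'(x)\le\tfrac12\quad\text{and}\quad|h''(x)|\le\tfrac12\qquad\text{for }|x|\ge R.
\end{equation}

\subsection{Caps, strips and disks}
We consider maps $u:\R\times[0,1]\to\tilde M$ satisfying
\begin{equation}\label{floer}
\partial_su+J_{s,t}(u)\bigl(\partial_tu-\varrho(s)X_H(u)\bigr)=0,\qquad u(\R\times\{0,1\})\subset V.
\end{equation}
The structures $J_{s,t}$ are $\tilde\omega$-compatible and equal $\tilde J$ outside $B\times M_0$. Fix a smooth function $\rho$ which vanishes exactly on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and has $0\le\rho'\le2$. We use the four choices of $\varrho$ listed in the table below. Each has $0\le\varrho\le1$ and $|\varrho'|\le2$.

A \emph{curve} is a solution of finite energy $E(u)=\iint|\partial_su|^2$ which converges to a chord at each end where $\varrho=1$, and to a point of $V$ at each end where $\varrho=0$. An end of the second kind is a removable singularity. We treat it as a boundary point of the domain, over which $J_{s,t}$ extends smoothly. Define
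\[
\lambda(u)=\int u^*\tilde\omega+\varrho(-\infty)H(u(-\infty))-\varrho(+\infty)H(u(+\infty)),
\]
which makes sense because $H$ is constant along chords. This number is locally constant in families of curves and additive under concatenation at a chord. By \eqref{floer}, $|\partial_su|^2=\tilde\omega(\partial_su,\partial_tu)-\varrho\,\partial_s(H\circ u)$. Integrating by parts gives
\begin{equation}\label{energy}
E(u)=\lambda(u)+\iint\varrho'(s)H(u)\,ds\,dt .
\end{equation}
Since $0<H<\kappa$ and the total increase of $\varrho$ is at most $1$, we obtain the third column of the table. The last column is a definition.
\[
\begin{array}{l|l|l|l}
\text{curve}&\varrho(s)&\text{energy}&\text{called \emph{short} if}\\ \hline
\text{left cap}&\rho(s)&E\le\lambda+\kappa&\lambda\le0\\
\text{strip}&1&E=\lambda&\lambda\le\kappa\\
\text{right cap}&\rho(-s)&E\le\lambda&\lambda\le\kappa\\
\text{disk}&\rho(\tau+s)\rho(\tau-s),\ \tau\ge0&E\le\lambda+\kappa&\lambda\le0
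\end{array}
\]
The parameter $\tau$ is part of the data of a disk. Every short curve has $E\le\kappa$. Also, $E\ge0$ gives $\lambda\ge-\kappa$ for left caps and $\lambda\ge0$ for strips and right caps. Therefore:
\begin{equation}\label{pieces}
\parbox{0.8\textwidth}{if a left cap, some strips and a right cap have total $\lambda\le0$, then each of them is short.}
\end{equation}
For the same reason, when a short cap breaks into a cap and strips, all the pieces are short.

\subsection{Curves do not escape along the ends}
A curve can travel along an end with almost no energy, but only to the left. So it cannot go far if it starts to the left of $x=R$ and finishes to the right of $x=-R$.

\begin{lemma}\label{confine}
There is a compact set $C\subset\tilde M$, independent of $\varrho$ and $J_{s,t}$, which contains every curve $u$ with $E(u)\le\kappa$ and
\begin{equation}\label{ends}
u(-\infty)\subset\{x<R\},\qquad u(+\infty)\subset\{x>-R\}.
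\end{equation}
\end{lemma}

Note that \eqref{ends} is automatic at an end which converges to a chord.

\begin{proof}
As $X_H$ is tangent to the plane, the $M$-component of $u$ is $J_M$-holomorphic outside $M_0$. By the maximum principle it stays in $\overline{M_0}$.

Write $\pi\circ u=(x,y)$. Where this point is outside $B$, equation \eqref{floer} gives
\[
x_s=y_t-\varrho\,h'(x),\qquad x_t=-y_s.
\]
With $\mathcal L=\Delta+\varrho\,h''(x)\,\partial_s$, it follows that there
\[
\mathcal Lx=-\varrho'h'(x),\qquad\mathcal Ly=0.
\]
We have $|y|<R$ on the boundary and at both ends, so $|y|\le R$ everywhere by the maximum principle. It remains to bound $x$. We bound it from above; the lower bound follows by applying the same argument to $-(x,y)(-s,1-t)$.

\emph{The mean of $x$ over a slice.} Put
\[
f=\max(x-R,0),\qquad\xi(s)=\int_0^1f\,dt,\qquad e(s)=\int_0^1|\partial_su|^2\,dt.
\]
The function $f$ is locally Lipschitz. Since $x_t=-y_s$ where $x>R$, both $|f_s|$ and $|f_t|$ are at most $|\partial_su|$. Thus $|\xi'|\le\sqrt e$ almost everywhere, and $|f-\xi|\le\sqrt e$. We claim that
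\[
\xi'\le2e\quad\text{almost everywhere on }\{\xi>1\}.
\]
If $e(s)\ge\frac14$, this follows from $\sqrt e\le2e$. If $e(s)<\frac14$ and $\xi(s)>1$, then the whole slice $u(s,\cdot)$ lies in $\{x>R\}$. By \eqref{tail},
\[
y(s,1)-y(s,0)=\xi'(s)+\varrho(s)\int_0^1h'(x)\,dt<\tfrac12+\tfrac12 .
\]
The left side is an integer, because the ends of $V$ lie at integer heights. So it is at most $0$, and $\varrho h'\ge0$ gives $\xi'(s)\le0$. This proves the claim. By \eqref{ends}, $\xi(s)=0$ for $s\ll0$. Hence $\xi\le1+2\kappa$ everywhere.

\emph{A pointwise bound.} Given $s_0$, choose $s_1\in[s_0-1,s_0]$ and $s_2\in[s_0,s_0+1]$ with $e(s_1),e(s_2)\le\kappa$. On these two slices $x\le R_1:=R+1+2\kappa+\sqrt\kappa$. Consider $\psi=x+2(s-s_0)^2$ on $[s_1,s_2]\times[0,1]$. Where $x>R$, \eqref{tail} gives
\[
\mathcal L\psi=-\varrho'h'+4+4\varrho\,h''\cdot(s-s_0)\ge-1+4-2>0,
\]
and $\psi_t=-y_s=0$ if in addition $t\in\{0,1\}$. At a maximum of $\psi$ with $x>R$ and $s_1<s<s_2$ we would thus have $\psi_s=\psi_t=0$ and $\psi_{ss},\psi_{tt}\le0$, contradicting $\mathcal L\psi>0$. So the maximum is attained where $x\le R$ or $s\in\{s_1,s_2\}$. Hence $x(s_0,t)\le\max\psi\le R_1+2$.
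\end{proof}

\subsection{Cycles and moduli spaces}\label{secmoduli}
Choose $R'>R$ with $C\subset\{|x|<R'\}$, and let $V'=V\cap\{|x|\le R'\}$, a copy of $V_0$. By Poincar\'e--Lefschetz duality the intersection pairing
\[
H_l(V',\partial_-V';\F)\times H_{n+1-l}(V',\partial_+V';\F)\to\F
\]
is perfect. Extend it by zero to non-complementary degrees. Choose smooth relative cycles $a_1,\dots,a_d$ and $b_1,\dots,b_d$ representing dual homogeneous bases. After sliding them along the ends and perturbing them slightly in $V$, we may assume that
\begin{equation}\label{cycles}
a_\mu\subset\{x<R\},\qquad b_\nu\subset\{x>-R\},\qquad \partial a_\mu\text{ and }\partial b_\nu\text{ miss }C,
\end{equation}
and that every $a_\mu$ is in general position with every $b_\nu$.

Below, $\alpha$ is a simplex of some $a_\mu$ or a face of one, and $\beta$ is a simplex of some $b_\nu$ or a face of one. From now on we consider only short curves. We require $u(-\infty)\in\alpha$ for left caps and disks, and $u(+\infty)\in\beta$ for right caps and disks. By Lemma \ref{confine} all these curves lie in $C$.

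Since $\kappa<\hbar$, Gromov compactness gives a $C^\infty$-neighborhood of $\tilde J$ in which no structure admits a non-constant holomorphic sphere, or disk with boundary on $V$, that lies in $C$ and has area at most $\kappa$. Take all $J_{s,t}$ in this neighborhood. Then our curves stay in a compact set and cannot bubble, and all chords are non-degenerate. Under these conditions the following facts are standard. For (A)--(C) see \cite{Fl,FHS}, \cite[Chapters 3--4]{MS}, \cite[Sections 8--9]{Se} and \cite{Oh2}. For (D) see \cite[Chapter 8]{FOOO}, \cite[Section 11]{Se} and \cite{WW}.

\begin{enumerate}[(A)]
\item \emph{Transversality.} Use a family $J_t$ for strips. For caps use families equal to $J_t$ far along the chord end. For disks use families equal to $\tilde J$ at $\tau=0$ and spliced from the two cap families for large $\tau$. For generic such choices all the moduli spaces are regular, and so are manifolds of their expected dimensions. In particular, strips with $\partial_su\not\equiv0$ have index at least $1$. We call a cap or disk \emph{rigid} if it lies in a component of dimension $0$.

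\item \emph{Compactness.} A sequence of caps has a subsequence converging to a cap together with a possibly empty chain of strips. A sequence of disks with $\tau$ bounded has a subsequence converging to a disk. If $\tau\to\infty$, a subsequence converges to a left cap, a possibly empty chain of strips, and a right cap. In each case the index and $\lambda$ add up over the pieces.

\item \emph{Gluing.} Let $u^-$ and $u^+$ be rigid left and right caps with a common chord and with $\lambda(u^-)+\lambda(u^+)\le0$. Then $(u^-,u^+)$ is the limit, as $\tau\to\infty$, of exactly one end of the one-dimensional space of disks.

\item \emph{Orientations.} If $V$ is spin, the determinant lines of the linearized operators of caps and disks can be oriented, continuously in families, so that the constant disks carry the orientation of $V$ and gluing a left cap to a right cap preserves orientations.
\end{enumerate}

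For (A) we should check that it is enough to vary $J_{s,t}$ in $B\times M_0$. For strips this holds because that open set contains the chords. For a cap, or a disk with $\tau>0$, the boundary path $u(\cdot,0)$ meets $B\times M_0$ by \eqref{ends}. Moreover $\partial_su$ does not vanish identically on $u^{-1}(B\times M_0)$. Otherwise $u$ would be independent of $s$ on a substrip $\R\times I$, with $\partial_tu=\varrho(s)X_H(u)$ there, although $\varrho$ is not constant and $X_H$ has no zeros.\footnote{Where $\varrho=1$, the energy bound forces $u$ close to a chord somewhere in every $s$-interval of a certain fixed length. So the same argument allows the variations to be kept away from the chord ends of caps and from the middle of long disks.} Finally, a short disk with $\tau=0$ has $E=\lambda\le0$, so it is constant. Constant disks are regular, and $\alpha\pitchfork\beta$.

In the spin case we orient the constrained moduli spaces as fiber products over $V$, with $\alpha$ written on the left and $\beta$ on the right. Each rigid curve then has a sign $\varepsilon(u)$. By (D), the constant disks are counted with their intersection signs, and the disk glued from $u^-$ and $u^+$ at a fixed large $\tau$ has sign $\varepsilon(u^-)\varepsilon(u^+)$. If $\F=\Z_2$, put $\varepsilon=1$.

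\subsection{Proof of Theorem \ref{main}}
Let $\Lambda$ be the commutative ring of finite sums $\sum f_iT^{\lambda_i}$ with $f_i\in\F$ and $\lambda_i\in\R$. For $z\in\Lambda$, let $[z]_{\le0}$ be the sum of the terms with exponent at most $0$. For a chord $c$, define
\[
P(\alpha,c),\qquad Q(c,\beta),\qquad G(\alpha,\beta)
\]
as the sums of $\varepsilon(u)T^{\lambda(u)}$ over the rigid short left caps from $\alpha$ to $c$, right caps from $c$ to $\beta$, and disks from $\alpha$ to $\beta$, respectively. These sums are finite by (A) and (B), since a limit which is broken or lies on a proper face would contain a cap or disk of negative expected dimension. Extend $P$, $Q$ and $G$ linearly to chains.

Consider the one-dimensional part of the space of short disks from $\alpha$ to $\beta$. In a limit with $\tau\to\infty$, the dimensions at the two caps and the indices of the strips add up to $0$. All pieces are short by \eqref{pieces}, hence regular. So there are no strips and both caps are rigid. By (B) and (C), adding these pairs gives a compact one-manifold. Its boundary consists of:
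\begin{enumerate}[a)]
\item the constant disks at $\tau=0$, which have $\lambda=0$ and whose count is the intersection number $\alpha\cdot\beta$;
\item the rigid short disks which start on $\partial\alpha$ or finish on $\partial\beta$;
\item the pairs of rigid caps $(u^-,u^+)$ with a common chord and $\lambda(u^-)+\lambda(u^+)\le0$.
\end{enumerate}
Since $\lambda$ is constant on each component, the signed count of boundary points with weights $T^\lambda$ vanishes:
\[
\Bigl[\sum_cP(\alpha,c)\,Q(c,\beta)\Bigr]_{\le0}=\alpha\cdot\beta\pm G(\partial\alpha,\beta)\pm G(\alpha,\partial\beta).
\]
The two signs depend only on dimensions. So by linearity the same identity holds with $a_\mu$ and $b_\nu$ in place of $\alpha$ and $\beta$. The last two terms then vanish, because all our disks lie in $C$, while $\partial a_\mu$ and $\partial b_\nu$ miss $C$ by \eqref{cycles}. Thus
\[
\Bigl[\sum_cP(a_\mu,c)\,Q(c,b_\nu)\Bigr]_{\le0}=a_\mu\cdot b_\nu=\delta_{\mu\nu}.
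\]
By Lemma \ref{ham} there are $N$ chords, so this is \eqref{PQ} for the $d\times N$ matrix $P=(P(a_\mu,c))$ and the $N\times d$ matrix $Q=(Q(c,b_\nu))$. It follows that $\det(PQ)$ is $1$ plus positive powers of $T$, and so is not zero. If $N<d$, the Cauchy--Binet formula would give $\det(PQ)=0$. Hence $d\le N$. \qed

\begin{thebibliography}{99}

\bibitem{Al} P. Albers, \emph{A Lagrangian Piunikhin--Salamon--Schwarz morphism and two comparison homomorphisms in Floer homology}, Int. Math. Res. Not. (2008); arXiv:math/0512037.

\bibitem{Ar} V. I. Arnol'd, \emph{Lagrange and Legendre cobordisms. I}, Funct. Anal. Appl. 14 (1980), 167--177.

\bibitem{BC1} P. Biran and O. Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. 26 (2013), 295--340.

\bibitem{BC2} P. Biran and O. Cornea, \emph{Lagrangian cobordism and Fukaya categories}, Geom. Funct. Anal. 24 (2014), 1731--1830.

\bibitem{BCS} P. Biran, O. Cornea and E. Shelukhin, \emph{Lagrangian shadows and triangulated categories}, Ast\'erisque 426 (2021); arXiv:1806.06630.

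\bibitem{Bi} M. R. Bisgaard, \emph{Topology of (small) Lagrangian cobordisms}, Algebr. Geom. Topol. 19 (2019), 701--742. Numbering follows arXiv:1706.08549.

\bibitem{Ch} Yu. V. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{CS} O. Cornea and E. Shelukhin, \emph{Lagrangian cobordism and metric invariants}, J. Differential Geom. 112 (2019), 1--45.

\bibitem{Fl} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. 28 (1988), 513--547.

\bibitem{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction. Part II}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

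\bibitem{Ho} H. Hofer, \emph{Lusternik--Schnirelman-theory for Lagrangian intersections}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.

\bibitem{Ke} E. Kerman, \emph{Hofer's geometry and Floer theory under the quantum limit}, Int. Math. Res. Not. (2008); arXiv:math/0703064.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloq. Publ. 52, 2012.

\bibitem{Oh1} Y.-G. Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. 4 (1997), 895--905.

\bibitem{Oh2} Y.-G. Oh, \emph{Symplectic topology and Floer homology. Vol. 2}, Cambridge Univ. Press, 2015.

\bibitem{PSS} S. Piunikhin, D. Salamon and M. Schwarz, \emph{Symplectic Floer--Donaldson theory and quantum cohomology}, in: Contact and symplectic geometry, Cambridge Univ. Press, 1996, 171--200.

\bibitem{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

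\bibitem{To} B. Tonnelier, \emph{A survey on the Theorem of Chekhanov}, arXiv:0912.0439.

\bibitem{WW} K. Wehrheim and C. Woodward, \emph{Orientations for pseudoholomorphic quilts}, arXiv:1503.07803.

\end{thebibliography}
\end{document}
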